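\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}

\title{Return times and strong ergodicity in random dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a random composition of measure preserving maps, chosen by a Bernoulli or Gibbs process, obeys a quenched Poisson law for all small measurable sets. This is the case if and only if the family of maps is strongly ergodic, and the law always lives on Kac's time scale if and only if the family has a spectral gap. No mixing along the fibres is assumed. For diffeomorphisms with a spectral gap, almost every realisation yields a compound Poisson law for shrinking balls at all points simultaneously. The cluster distribution is explicit, and it is trivial exactly at the non-periodic points. Examples include random rotations of the sphere and the standard map with an arbitrarily small random fluctuation of an arbitrary coupling constant.
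\end{abstract}

\maketitle

\section{Introduction}

The visits of a chaotic deterministic system to a small neighbourhood of a typical point are asymptotically Poisson distributed, as was shown by Pitskel~\cite{Pi} and Hirata~\cite{Hi}. Near a periodic point the visits come in clusters and the limit is compound Poisson~\cite{HV09}. Theorems of this kind have to restrict the shape of the target. Indeed, by Kupsa and Lacroix~\cite{KL}, in any aperiodic ergodic system every concave distribution function bounded by $t$ is the limiting entry time distribution of some sequence of small sets.

For random systems one asks for quenched laws, in which the realisation of the randomness is held fixed. For cylinders in random subshifts such laws were obtained at typical points in~\cite{RSV} and at periodic points in~\cite{RT}. Haydn and Todd~\cite{HT} found the compound Poisson limit at periodic points, and point processes were treated in~\cite{CS}. It is noted in~\cite{HT} that much less is known for balls, for which~\cite{AFV} gave an annealed law under additive noise. Since then, quenched compound Poisson laws have been proved by spectral~\cite{AFGV} and probabilistic~\cite{AHV} methods, with applications to piecewise expanding maps. Auer~\cite{Au} has reached invertible systems, obtaining the Poisson law at typical points from quenched mixing of all orders. All these quenched results start from quantitative mixing along the fibres and need regular targets. They do not say which property of a random system is responsible for the law.

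In this paper we identify that property for systems whose maps share an invariant measure. It is strong ergodicity, a notion from the theory of group actions~\cite{CW,Sc} which no single map can have. It is necessary and sufficient for the quenched law to hold for \emph{all} sequences of small measurable sets. Mixing along the fibres plays no part, and the maps may be isometries. Under the stronger hypothesis of a spectral gap we obtain the dichotomy between periodic and non-periodic points at every point of a manifold, with an exceptional set of realisations that does not depend on the point.

When the maps are independent, the annealed problem is one about Markov chains. For finite and for Harris recurrent chains there are classical exponential and compound Poisson approximations for arbitrary rare sets~\cite{Al,AB,Er}, and our annealed statements belong to that tradition. The chains generated by finitely many diffeomorphisms are not Harris recurrent, however, and our main concern is the law for a fixed realisation.

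\subsection{Setting and conditions}

Let $(X,\mu)$ be a non-atomic standard probability space. Let $\{f_a\}_{a\in I}$ be a jointly measurable family of $\mu$-preserving maps of $X$, not necessarily invertible, indexed by a standard Borel space $I$. The driving space is $\Omega=I^{\mathbb Z}$, with the shift $\theta$ and an invariant probability measure $\PP$. We write $\kappa$ for the law of $\omega_0$ and $\FF_k$ for the $\sigma$-algebra generated by $(\omega_j)_{j<k}$. The skew product $S(\omega,x)=(\theta\omega,f_{\omega_0}x)$ preserves $\nu=\PP\times\mu$, so all sample measures equal $\mu$. Put
$$
f^j_\omega=f_{\omega_{j-1}}\circ\dots\circ f_{\omega_0},\qquad x_j=f^j_\omega x .
$$
Expectations $\EE$ act on $\omega$ only. Norms $\|\cdot\|_1,\|\cdot\|_2$ and the inner product refer to $\mu$. For a bounded function $h$ and a set $B$ let
$$
\DD(h)=\frac12\int\|h\circ f_a-h\|_1\,d\kappa(a),\qquad
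\DD(B)=\DD(\chi_B)=\int\mu(B\setminus f_a^{-1}B)\,d\kappa(a).
$$

The following two conditions are assumed throughout.

\medskip
\noindent (i) For each $n$, the law of $(\omega_0,\dots,\omega_{n-1})$ has a positive density $p$ with respect to $\kappa^n$, with $p=1$ on the empty word. There is a non-increasing function $\psi:\mathbb N_0\to[0,\infty)$ with $\psi(k)\log k\to0$ such that
$$
\left|\log\frac{p(awb)\,p(w)}{p(aw)\,p(wb)}\right|\le\psi(|w|)
$$
for almost all finite words $a,w,b$, where $|w|\ge0$ is the length of $w$.

\smallskip
\noindent (ii) The family is ergodic: if $\DD(B)=0$ then $\mu(B)\in\{0,1\}$.

\medskip
Condition (i) holds with $\psi=0$ for every Bernoulli measure $\kappa^{\mathbb Z}$. By bounded distortion it holds with exponentially small $\psi$ for the Gibbs measure of a H\"older potential on a full shift with finitely many symbols~\cite{Bo}. Letting $|a|\to\infty$ in (i) shows that, almost surely, for all functions $Z\ge0$ of $(\omega_j)_{j\ge k}$,
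\begin{equation}\label{eq:dist}
e^{-\psi(k)}\,\EE[Z\mid\omega_0,\dots,\omega_{k-1}]\le\EE[Z\mid\FF_k]\le e^{\psi(k)}\,\EE[Z\mid\omega_0,\dots,\omega_{k-1}].
\end{equation}
For $k=0$ this compares $\EE[Z\mid\FF_0]$ with $\EE Z$.

The family is \emph{strongly ergodic} if $\DD(B_n)\to0$ implies $\mu(B_n)(1-\mu(B_n))\to0$. Let $P\phi=\int\phi\circ f_a\,d\kappa(a)$. The family has a \emph{spectral gap} if there is $\gamma>0$ with
\begin{equation}\label{eq:gap}
\langle\phi-P\phi,\phi\rangle\ge\gamma\|\phi\|_2^2\qquad\text{for all real $\phi\in L^2$ of mean zero.}
\end{equation}
This implies $\DD(B)\ge\gamma\mu(B)(1-\mu(B))$ for all $B$, and hence strong ergodicity. Conversely, by Cheeger's inequality~\cite{LS}, such a bound for all sets implies~\eqref{eq:gap} with another constant. Both properties depend on $\PP$ only through $\kappa$.

A sequence of measurable sets $A_n$ is \emph{rare} if $0<\mu(A_n)\to0$. A target $A$ has two time scales. One is Kac's scale $1/\mu(A)$, which gives the counting function
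$$
\zeta_A^t(\omega,x)=\sum_{0\le j<t/\mu(A)}\chi_A(x_j).
$$
The other is the intrinsic scale
$$
T(A)=\min\{N:q_A(N)\le e^{-1}\},\qquad\text{where } q_A(N)=\nu(x_j\notin A\text{ for }0\le j<N).
$$

Our main result, Theorem~\ref{thm:char}, says that the family is strongly ergodic if and only if, for every rare sequence and every $t>0$,
$$
\mu\{x:f^j_\omega x\notin A_n\text{ for }0\le j<tT(A_n)\}\longrightarrow e^{-t}
$$
in $\PP$-probability. The whole rescaled set of visit times is then asymptotically Poisson. Moreover, the two time scales are always comparable if and only if there is a spectral gap. In that case the quenched limits of $\zeta^t_{A_n}$ are compound Poisson (Theorem~\ref{thm:cp}). For volume preserving diffeomorphisms with a spectral gap, Theorem~\ref{thm:every} shows that for almost every $\omega$ the limit along the balls $B(y,r)$, $r\to0$, exists for every $y$. Its clusters are described by
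$$
\#\{j\ge1:\ f^j_\omega y=y\ \text{ and }\ |D_yf^j_\omega v|<1\},
$$
where $v$ is uniformly distributed in the unit ball of the tangent space at $y$.

These results do not contain the theorem of~\cite{HT}, which allows random sample measures and more general driving, at the price of $\psi$-mixing fibres and cylinder targets.

\subsection{Structure of the paper}

Section~\ref{sec:limit} introduces the generating functions and reduces the annealed limit laws to a factorisation property and a bound on short returns. The main estimates are in Section~\ref{sec:memory}. A generating function changes very little when the orbit is shifted by one step, so its average over the future is an almost invariant function on $X$, and strong ergodicity forces it to be almost constant. This gives the factorisation. It also makes the quenched generating function the endpoint of a martingale with small increments. The theorems are stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} contains examples.

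\section{Generating functions and a limiting result}\label{sec:limit}

\subsection{Compound Poisson processes}

Let $\alpha=(\alpha_k)_{k\ge1}$ be a non-increasing probability vector. Denote by $(Z^\alpha_t)_{t\ge0}$ the compound Poisson process in which clusters of size $k$ arrive at rate $\alpha_k-\alpha_{k+1}$. The total rate of clusters is the \emph{extremal index} $\alpha_1>0$. The generating function of $Z^\alpha_t$ is $e^{-t\Lambda(z)}$, where
$$
\Lambda(z)=\sum_{k\ge1}(\alpha_k-\alpha_{k+1})(1-z^k)=(1-z)\sum_{k\ge1}\alpha_kz^{k-1}.
$$
If $\alpha_1=1$ this is the standard Poisson process. If $\alpha_k=(1-\vartheta)\vartheta^{k-1}$, then $Z_t^\alpha$ has the P\'olya--Aeppli distribution that appears in~\cite{HV09,HT}.

\subsection{Weights}

A \emph{weight} is a finitely supported sequence $u=(u_j)_{j\ge0}$ in $[0,1]$. Its variation is $V(u)=u_0+\sum_{j\ge0}|u_{j+1}-u_j|$. For a set $A$ put
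$$
G_{A,u}(\omega,x)=\prod_{j\ge0}\bigl(1-u_j\chi_A(x_j)\bigr),\qquad
F_{A,u}(\omega)=\int G_{A,u}\,d\mu,\qquad \bar F_{A,u}=\EE F_{A,u}.
$$
Thus $F$ is a quenched generating function and $\bar F$ is the annealed one. Since each $f^j_\omega$ preserves $\mu$, for \emph{every} $\omega$ we have
\begin{equation}\label{eq:lip}
\|G_{A,u}-G_{A',u'}\|_1\le\mu(A)\sum_j|u_j-u'_j|+\mu(A\triangle A')\sum_ju'_j .
\end{equation}
Composing $G_{A,u}$ with $S$ moves the weight one step to the right. Hence
\begin{equation}\label{eq:shift}
\|G_{A,u}\circ S-G_{A,u}\|_1\le V(u)\mu(A)\qquad\text{for every }\omega .
\end{equation}
Let $u^{<k}$ be $u$ with the entries $j\ge k$ set to zero, and let $u^{(k)}_j=u_{k+j}$. Both weights have variation at most $V(u)$, and
\begin{equation}\label{eq:split}
G_{A,u}=G_{A,u^{<k}}\cdot G_{A,u^{(k)}}\circ S^k .
\end{equation}

By a \emph{step function} we mean a function $\Phi$ on $[0,\infty)$ that equals $1-z_i\in[0,1]$ on $[t_{i-1},t_i)$, where $0=t_0<\dots<t_l$, and vanishes on $[t_l,\infty)$. For the weight $u_j=\Phi(j\mu(A))$ we write $F_{A,\Phi}$ and $\bar F_{A,\Phi}$. Then $V(u)\le l+1$, and $F_{A,\Phi}(\omega)$ is the joint generating function under $\mu$ of the increments $\zeta_A^{t_i}-\zeta_A^{t_{i-1}}$. The corresponding quantity for $Z^\alpha$ is
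$$
F^\alpha_\Phi=\exp\Bigl(-\sum_i(t_i-t_{i-1})\Lambda(z_i)\Bigr).
$$

\subsection{Annealed approximations}

We say that a rare sequence \emph{factorises} if, for every $V$,
$$
\bar F_{A_n,u}-\bar F_{A_n,u^{<k}}\,\bar F_{A_n,u^{(k)}}\longrightarrow0
$$
uniformly in $k\ge0$ and in the weights $u$ with $V(u)\le V$.

For a target $A$ let $\nu_A=\nu(\,\cdot\mid x_0\in A)$ and $R_L=\sum_{j=1}^L\chi_A(x_j)$. A rare sequence is \emph{regular} if $\lim_n\nu_{A_n}(R_L=k)$ exists for all $L$ and $k$. By a diagonal argument, every rare sequence has a regular subsequence.

The next result uses only stationarity. Approximate multiplicativity is a standard route to the exponential law~\cite{GS,AS}, and the numbers $\alpha_k$ are those of Haydn and Vaienti~\cite{HV20}.

\begin{proposition}\label{prop:annealed}
Let $(A_n)$ be a rare sequence which factorises.

\noindent{\rm(a)} Suppose that each $T(A_n)$ is finite. Let $J\subset[0,\infty)$ be a finite union of bounded intervals, and let $u_j=\chi_J(j/T(A_n))$. Then $\bar F_{A_n,u}\to e^{-|J|}$.

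\noindent{\rm(b)} Suppose that $(A_n)$ is regular and that, for some $C_0$ and $\rho<1$,
\begin{equation}\label{eq:short}
\nu_{A_n}(x_j\in A_n)\le C_0\bigl(\rho^j+\mu(A_n)\bigr)\qquad\text{for all }j,n.
\end{equation}
Then the limits
\begin{equation}\label{eq:alpha}
\alpha_k=\lim_{L\to\infty}\lim_{n\to\infty}\nu_{A_n}(R_L=k-1)
\end{equation}
exist and form a non-increasing probability vector, and $\bar F_{A_n,\Phi}\to F^\alpha_\Phi$ for every step function $\Phi$.
\end{proposition}

\begin{proof}
We drop the index $n$.

(a) The function $q=q_A$ starts at $1$ and decreases in steps of size at most $\mu(A)$. So $T=T(A)\to\infty$ and $q(T)\to e^{-1}$. By factorisation, $q(N+N')-q(N)q(N')\to0$ uniformly in $N,N'$. For fixed $m$ this gives $q(\lfloor T/m\rfloor)^m\to e^{-1}$, and then $q(i\lfloor T/m\rfloor)\to e^{-i/m}$ for each $i$. By monotonicity, $q(N)\to e^{-t}$ whenever $N/T\to t$. The claim follows on factorising at the endpoints of $J$.

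(b) By~\eqref{eq:short}, for $L\le N$,
\begin{equation}\label{eq:tail}
\nu_A(R_N\ne R_L)\le C_0\Bigl(\frac{\rho^L}{1-\rho}+N\mu(A)\Bigr).
\end{equation}
The limiting laws of the $R_L$ therefore form a Cauchy sequence in total variation, and~\eqref{eq:alpha} defines a probability vector.

Fix $s>0$ and take integers $\ell$ with $\ell\mu(A)\to s$. Let $Y$ be the number of visits to $A$ during $[0,\ell)$. Decomposing according to the time of the $k$th visit from the end gives
$$
\nu(Y\ge k)=\mu(A)\sum_{N=0}^{\ell-1}\nu_A(R_N=k-1).
$$
Use~\eqref{eq:tail} to replace $R_N$ by $R_L$ for $N\ge L$, and let first $n\to\infty$ and then $L\to\infty$. This yields
\begin{equation}\label{eq:block}
\limsup_{n\to\infty}\sum_{k\ge1}\bigl|\nu(Y\ge k)-s\alpha_k\bigr|\le2C_0s^2 .
\end{equation}
Since $\nu(Y\ge k)$ is non-increasing in $k$ and $s$ is arbitrarily small, $\alpha$ is non-increasing. Moreover $1-\int z^Yd\nu=(1-z)\sum_kz^{k-1}\nu(Y\ge k)$. So by~\eqref{eq:block}, $\int z^Yd\nu$ is within $2C_0s^2+o(1)$ of $1-s\Lambda(z)$. Now cut each interval $[t_{i-1},t_i)$ into $m$ equal parts, factorise at the cuts, and let $n\to\infty$ and then $m\to\infty$.
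\end{proof}

\section{Loss of memory and short returns}\label{sec:memory}

In this section $C$ denotes constants that depend only on the system.

\subsection{Almost invariant functions}

Asymptotic invariance of functionals of the visit times is a key tool in Zweim\"uller's work on deterministic systems~\cite{Zw}. In the random setting it yields almost invariance under each map separately. Put
$$
\Delta(\eta)=\inf_{n\ge1}\bigl(\sqrt{n\eta}+\psi(n)\bigr).
$$
Then $\Delta(0)=0$, and the choice $n=\lceil\eta^{-1/2}\rceil$ shows that $\Delta(\eta)=o(1/\log(1/\eta))$ as $\eta\to0$.

\begin{lemma}\label{lem:memory}
Let $G:\Omega\times X\to[0,1]$ be measurable and depend on $\omega$ only through $(\omega_j)_{j\ge0}$. Suppose that $\|G\circ S-G\|_1\le\eta$ for every $\omega$. Put $H=\EE[G\mid\FF_0]$, $h=\EE G$ and $c=\int h\,d\mu$. Then $\DD(h)\le C\Delta(\eta)$ and, almost surely,
$$
\|H-c\|_1\le C\bigl(\Delta(\eta)+\|h-c\|_1\bigr).
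$$
\end{lemma}

\begin{proof}
Fix $n\ge1$ and put $\delta=\sqrt{2n\eta}+\psi(n)$. It suffices to prove the two bounds with $\delta$ in place of $\Delta(\eta)$, and we may assume $n\eta\le1$.

For every $\omega$ we have $\|G\circ S^n-G\|_1\le n\eta$. Since $f^n_\omega$ is $\FF_n$-measurable, $H\circ S^n=\EE[G\circ S^n\mid\FF_n]$. Hence, almost surely,
\begin{equation}\label{eq:harm}
\bigl\|\EE[H\circ S^n\mid\FF_0]-H\bigr\|_1\le n\eta .
\end{equation}
As $\nu$ is invariant and $0\le H\le1$, it follows that
\begin{equation}\label{eq:energy}
\int(H\circ S^n-H)^2d\nu=2\int H\,\bigl(H-\EE[H\circ S^n\mid\FF_0]\bigr)\,d\nu\le2n\eta .
\end{equation}

Let $\tilde H=\EE[G\circ S^n\mid\omega_0,\dots,\omega_{n-1}]$. By~\eqref{eq:dist}, $|H\circ S^n-\tilde H|\le\psi(n)$, and therefore $\int|H-\tilde H|\,d\nu\le\delta$. Now $H$ depends only on the past of $\omega$, and $\tilde H$ only on its future. By~\eqref{eq:dist} with $k=0$, the product of the laws of the past and the future is at most $e^{\psi(0)}\PP$. Thus
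$$
\iint\|H(\omega,\cdot)-\tilde H(\omega',\cdot)\|_1\,d\PP(\omega)\,d\PP(\omega')\le e^{\psi(0)}\delta .
$$
So two independent copies of $H$ differ by at most $2e^{\psi(0)}\delta$ in mean, and Jensen's inequality gives
\begin{equation}\label{eq:Hh}
\int|H-h|\,d\nu\le2e^{\psi(0)}\delta .
\end{equation}
Combining this with the case $n=1$ of~\eqref{eq:energy}, we get
$$
2\DD(h)=\int|h\circ S-h|\,d\nu\le2\int|H-h|\,d\nu+\sqrt{2\eta}\le C\delta .
$$

Finally, by~\eqref{eq:harm} and~\eqref{eq:dist}, almost surely
$$
\|H-c\|_1\le n\eta+\psi(n)+\EE\bigl[\|\tilde H-c\|_1\mid\FF_0\bigr]\le C\delta+e^{\psi(0)}\int|\tilde H-c|\,d\nu .
$$
By~\eqref{eq:Hh}, the last integral is at most $C\delta+\|h-c\|_1$.
\end{proof}

\begin{corollary}\label{cor:memory}
{\rm(a)} If $\mu(A)>0$ then $q_A(N)\to0$ as $N\to\infty$. In particular $T(A)<\infty$.

\noindent{\rm(b)} Suppose that the family is strongly ergodic. There is a non-decreasing function $\varpi\ge\Delta$, with $\varpi(\eta)\to0$ as $\eta\to0$, such that for all $A$ and $u$, almost surely,
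\begin{equation}\label{eq:varpi}
\bigl\|\EE[G_{A,u}\mid\FF_0]-\bar F_{A,u}\bigr\|_1\le\varpi\bigl(V(u)\mu(A)\bigr).
\end{equation}
Every rare sequence factorises. If there is a spectral gap, one can take $\varpi=C\Delta$.
\end{corollary}

\begin{proof}
For $0\le h\le1$ with mean $c$ and level sets $B_s=\{h>s\}$ we have
\begin{equation}\label{eq:coarea}
\DD(h)=\int_0^1\DD(B_s)\,ds,\qquad\|h-c\|_1\le2\int_0^1\mu(B_s)(1-\mu(B_s))\,ds .
\end{equation}

(a) Apply Lemma~\ref{lem:memory}, with $\eta=0$, to the indicator $G$ of the event that $A$ is visited only finitely often. Then $\DD(h)=0$, so $h$ is constant by (ii) and~\eqref{eq:coarea}. By Poincar\'e recurrence $h$ vanishes almost everywhere on $A$. Hence $h=0$.

(b) By strong ergodicity, for each $\varepsilon>0$ there is $C_\varepsilon$ such that $\mu(B)(1-\mu(B))\le\varepsilon+C_\varepsilon\DD(B)$ for all $B$. Then~\eqref{eq:coarea} gives $\|h-c\|_1\le2\varepsilon+2C_\varepsilon\DD(h)$. With a spectral gap this holds for $\varepsilon=0$ and $C_\varepsilon=1/\gamma$. Now~\eqref{eq:varpi} follows from~\eqref{eq:shift} and Lemma~\ref{lem:memory}.

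For the factorisation, take the conditional expectation of~\eqref{eq:split} given $\FF_k$. The first factor is $\FF_k$-measurable and $f^k_\omega$ preserves $\mu$. So~\eqref{eq:varpi} gives, almost surely,
\begin{equation}\label{eq:cond}
\bigl|\EE[F_{A,u}\mid\FF_k]-F_{A,u^{<k}}\,\bar F_{A,u^{(k)}}\bigr|\le\varpi\bigl(V(u)\mu(A)\bigr).
\end{equation}
It remains to take expectations.
\end{proof}

\subsection{From annealed to quenched}

Let
$$
s_\ell(\omega)=\mu\{x:x_j\in A\text{ for some }0\le j<\ell\}
$$
be the mass that meets $A$ before time $\ell$. Then $s_\ell\le\ell\mu(A)$ and $\EE s_\ell=1-q_A(\ell)$. On the intrinsic time scale the first bound may be useless, and we need the following version of Kac's moment inequality. It prevents a large part of the space from reaching $A$ at nearly the same time.

\begin{lemma}\label{lem:moment}
$\EE s_\ell^2\le2e^{\psi(0)}(\EE s_\ell)^2+\mu(A)$.
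\end{lemma}

\begin{proof}
The increment $d_j=s_{j+1}-s_j$ is $\FF_j$-measurable and lies in $[0,\mu(A)]$. We have
$$
s_\ell^2=\sum_{j<\ell}d_j^2+2\sum_{j<\ell}d_j(s_\ell-s_{j+1}),
$$
and the first sum is at most $\mu(A)$. Since $f^{j+1}_\omega$ preserves $\mu$, we have $s_\ell-s_{j+1}\le s_\ell\circ\theta^{j+1}$. By~\eqref{eq:dist}, the conditional expectation of the right side given $\FF_{j+1}$ is at most $e^{\psi(0)}\EE s_\ell$.
\end{proof}

\begin{proposition}\label{prop:conc}
Fix $t>0$ and $V\ge1$, and consider weights with $V(u)\le V$.

\noindent{\rm(a)} If the family is strongly ergodic and $(A_n)$ is rare, then $\Var F_{A_n,u}\to0$ uniformly over the weights supported in $[0,tT(A_n))$.

\noindent{\rm(b)} Suppose that there is a spectral gap, and let $\varepsilon,\beta>0$. There is a constant $C'$ such that
$$
\PP\bigl(|F_{A,u}-\bar F_{A,u}|>\varepsilon\bigr)\le C'\mu(A)^\beta
$$
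for all sets $A$ of positive measure and all weights supported in $[0,t/\mu(A))$.
\end{proposition}

\begin{proof}
Write $\varpi=\varpi(V\mu(A))$ and suppose that $u$ is supported in $[0,m\ell)$. Consider the martingale $M_i=\EE[F_{A,u}\mid\FF_{i\ell}]$, $0\le i\le m$, which ends at $M_m=F_{A,u}$. By~\eqref{eq:cond},
$$
|M_i-w_ic_i|\le\varpi,\qquad\text{where } w_i=F_{A,u^{<i\ell}},\quad c_i=\bar F_{A,u^{(i\ell)}} .
$$
The numbers $w_i,c_i$ lie in $[0,1]$. By~\eqref{eq:split} they satisfy $0\le w_i-w_{i+1}\le s_\ell\circ\theta^{i\ell}$ and $0\le c_{i+1}-c_i\le\EE s_\ell$. Therefore
\begin{equation}\label{eq:incr}
|M_0-\bar F_{A,u}|\le\varpi,\qquad|M_{i+1}-M_i|\le s_\ell\circ\theta^{i\ell}+\EE s_\ell+2\varpi .
\end{equation}

(a) By orthogonality of martingale increments, $\Var F_{A,u}\le6m\,\EE s_\ell^2+13m\varpi^2$. Fix $m$, and take $A=A_n$ and $\ell=\lceil tT(A_n)/m\rceil$. Corollary~\ref{cor:memory} and Proposition~\ref{prop:annealed}(a) give $\EE s_\ell\to1-e^{-t/m}\le t/m$. By Lemma~\ref{lem:moment}, the upper limit of the variance is at most $12e^{\psi(0)}t^2/m$. Now let $m\to\infty$.

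(b) We may assume that $\mu(A)$ is small, so that $\mu(A)\le\varpi\le\min(1,\varepsilon/2)$. Take $m=\lceil1/\varpi\rceil$ and $\ell=\lceil t/(m\mu(A))\rceil$. Then $s_\ell\le\ell\mu(A)\le(t+1)\varpi$, so the increments in~\eqref{eq:incr} are at most $(2t+4)\varpi$. Azuma's inequality gives
$$
\PP\bigl(|F_{A,u}-\bar F_{A,u}|>\varepsilon\bigr)\le2\exp\Bigl(-\frac{\varepsilon^2}{16(2t+4)^2\,\varpi}\Bigr).
$$
The claim follows because $\varpi=o(1/\log(1/\mu(A)))$.
\end{proof}

\subsection{Estimate of the short returns}

A spectral gap controls the short returns of all sets at once. The way in which we isolate independent letters in a correlated word is modelled on the decoupling used for congruence transfer operators, see~\cite{MOW}.

\begin{lemma}\label{lem:short}
If there is a spectral gap, then there are $C_0$ and $\rho<1$ such that $\nu_A(x_j\in A)\le C_0(\rho^j+\mu(A))$ for all $j\ge0$ and all $A$ of positive measure.
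\end{lemma}

\begin{proof}
Let $Q=(1+P)/2$. By~\eqref{eq:gap}, $\|Q\phi\|_2^2\le(1-\gamma/2)\|\phi\|_2^2$ for $\phi$ of mean zero. From now on let $\phi\ge0$. The middle term of the binomial expansion gives $P^m\phi\le(2m+1)Q^{2m}\phi$. So we can fix $m$ such that
\begin{equation}\label{eq:LY}
\|P^m\phi\|_2\le\tfrac12\|\phi\|_2+C\|\phi\|_1\qquad\text{for all }\phi\ge0 .
\end{equation}

For a letter $a$ put $U_a\phi=\phi\circ f_a$, and extend this to words by $U_{vw}=U_vU_w$. For a finite word $a$ let
$$
\LL_n^a\phi=\int U_b\phi\;\frac{p(ab)}{p(a)}\,d\kappa^n(b).
$$
When $a$ is empty we write $\LL_n$, so that $\LL_n\phi=\EE[\phi\circ f^n_\omega]$. Let $b_n$ be the essential supremum of $\|\LL_n^a\phi\|_2$ over words $a$ of all lengths. Then $b_n\le\|\phi\|_2$.

Split a word of length $m+k+n$ into parts $v,w,b$ of lengths $m,k,n$. By (i), $\LL_n^{avw}\phi\le e^{\psi(k)}\LL_n^w\phi$. Hence
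$$
\LL^a_{m+k+n}\phi\le e^{\psi(k)}\iint U_vU_w\LL_n^w\phi\;\frac{p(avw)}{p(a)}\,d\kappa^m(v)\,d\kappa^k(w).
$$
Since $p=1$ on single letters, repeated use of (i) with an empty middle word gives $p(avw)/p(a)\ge c_0\,p(w)$, where $c_0=e^{-(m+1)\psi(0)}$ does not depend on $k$. The part $c_0\,p(w)$ of the density contributes
$$
c_0\,P^m\Bigl(\int U_w\LL_n^w\phi\;p(w)\,d\kappa^k(w)\Bigr)
$$
to the double integral. The function in brackets is non-negative, has integral $\|\phi\|_1$ and has $L^2$ norm at most $b_n$. The remaining part of the density has mass $1-c_0$. By~\eqref{eq:LY},
$$
b_{m+k+n}\le e^{\psi(k)}\bigl((1-c_0/2)\,b_n+C\|\phi\|_1\bigr).
$$
Fix $k$ with $e^{\psi(k)}(1-c_0/2)<1$ and iterate. For some $\rho<1$ we obtain
\begin{equation}\label{eq:Ln}
\|\LL_n\phi\|_2\le C\bigl(\rho^n\|\phi\|_2+\|\phi\|_1\bigr).
\end{equation}

Apart from (i) and~\eqref{eq:gap}, we have used only that the $U_a$ are positive contractions of $L^2$ which preserve constants and integrals. The adjoints $U_a^*$ have these properties, $P^*$ satisfies~\eqref{eq:gap}, and (i) is unchanged when words are read backwards. So~\eqref{eq:Ln} also holds for $\LL_n^*$. With $n=\lfloor j/2\rfloor$, one more use of (i) gives
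$$
\nu(x_0\in A,\,x_j\in A)=\langle\chi_A,\LL_j\chi_A\rangle\le e^{\psi(0)}\langle\LL_n^*\chi_A,\LL_{j-n}\chi_A\rangle\le C\bigl(\rho^n\mu(A)^{1/2}+\mu(A)\bigr)^2 .
$$
This proves the lemma.
\end{proof}

Without a spectral gap there are small sets from which almost no mass escapes. The device of intersecting almost invariant sets is well known, see~\cite{JS}.

\begin{lemma}\label{lem:nogap}
If there is no spectral gap, then there is a rare sequence with $\DD(A_k)/\mu(A_k)\to0$.
\end{lemma}

\begin{proof}
By Cheeger's inequality there are sets with $0<\mu(B_n)\le1/2$ and $\DD(B_n)/\mu(B_n)\to0$. Passing to a subsequence, we may assume that $\mu(B_n)\to b$. If $b=0$ we are done, so let $b>0$.

The functional $\DD$ is convex and continuous on $L^2$, so it vanishes at every weak limit point of $(\chi_{B_n})$. By (ii) and~\eqref{eq:coarea}, such a limit is the constant $b$. Hence $\mu(B_n\cap B)\to b\,\mu(B)$ for every fixed set $B$. Given $k$, we can therefore choose $n_1<\dots<n_k$ one after the other so that $A_k=\bigcap_iB_{n_i}$ has measure between $b^k/2$ and $2b^k$, while $\sum_i\DD(B_{n_i})\le b^k/k$. Since $\DD(A_k)\le\sum_i\DD(B_{n_i})$, the lemma follows.
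\end{proof}

\section{Distribution for rare sets and near periodic points}\label{sec:main}

We begin with the characterisation.

\begin{theorem}\label{thm:char}
Under conditions {\rm(i)} and {\rm(ii)} the following are equivalent.

\noindent{\rm(a)} The family is strongly ergodic.

\noindent{\rm(b)} For every rare sequence there are numbers $T_n>0$ such that $q_{A_n}(\lceil tT_n\rceil)\to e^{-t}$ for all $t>0$.

\noindent{\rm(c)} For every rare sequence and every finite union $J$ of bounded intervals in $[0,\infty)$,
$$
\mu\bigl\{x:f^j_\omega x\notin A_n\text{ whenever }j/T(A_n)\in J\bigr\}\longrightarrow e^{-|J|}\qquad\text{in $\PP$-probability.}
$$

\noindent Moreover, the family has a spectral gap if and only if $\mu(A_n)T(A_n)$ is bounded along every rare sequence.
\end{theorem}

Note that $\mu(A)T(A)\ge1-e^{-1}$ always holds, so the last condition says that the two time scales are comparable.

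\begin{proof}
Assume (a). The quantity in (c) is $F_{A_n,u}$ with $u_j=\chi_J(j/T(A_n))$. Its mean tends to $e^{-|J|}$ by Corollary~\ref{cor:memory} and Proposition~\ref{prop:annealed}(a). Its variance tends to zero by Proposition~\ref{prop:conc}(a). This proves (c). Taking expectations with $J=[0,t)$ shows that (c) implies (b).

Suppose that (a) fails. Then there are sets $B_n$ with $\DD(B_n)\to0$ and $\mu(B_n)\to b\in(0,1)$. For each $k$ choose a set $E_k$ with $0<\mu(E_k)<1/k$. By Corollary~\ref{cor:memory}(a) there is $L_k$ with $q_{E_k}(L_k)<1/k$. Choose $n=n(k)\ge k$ such that $2kL_k\DD(B_n)<1/k$, and put $A_k=E_k\cap B_n$.

The probability that an orbit crosses between $B_n$ and its complement in the first $kL_k$ steps is at most $2kL_k\DD(B_n)$. So, outside a set of $\nu$-measure at most $2/k$, an orbit starting in $B_n$ visits $A_k$ before time $L_k$, and an orbit starting outside $B_n$ does not visit $A_k$ before time $kL_k$. Therefore
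$$
q_{A_k}(L_k)\to1-b\qquad\text{and}\qquad q_{A_k}(kL_k)\to1-b .
$$
In particular $\mu(A_k)>0$ for large $k$. If (b) held for this rare sequence, then by monotonicity both $L_k/T_k$ and $kL_k/T_k$ would tend to $-\log(1-b)\in(0,\infty)$. This is impossible, so (b) implies (a).

Now suppose that there is a spectral gap. By Corollary~\ref{cor:memory} and Lemma~\ref{lem:short}, Proposition~\ref{prop:annealed}(b) applies to every regular rare sequence. With $z=0$ it gives $q_{A_n}(\lceil t/\mu(A_n)\rceil)\to e^{-\alpha_1t}$, and so $\mu(A_n)T(A_n)\to1/\alpha_1<\infty$. Every rare sequence has a regular subsequence, so $\mu(A_n)T(A_n)$ is always bounded.

If there is no spectral gap, take the sets $A_k$ of Lemma~\ref{lem:nogap}. At each step an orbit enters $A_k$ from outside with probability $\DD(A_k)$. Hence $1-q_{A_k}(N)\le\mu(A_k)+N\DD(A_k)$, and $\mu(A_k)T(A_k)\to\infty$.
\end{proof}

On Kac's scale we can also count the visits within each cluster.

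\begin{theorem}\label{thm:cp}
Assume {\rm(i)} and a spectral gap. Let $(A_n)$ be a regular rare sequence, and define $\alpha$ by~\eqref{eq:alpha}. Then for all times $t_1,\dots,t_l>0$ and integers $k_1,\dots,k_l\ge0$,
\begin{equation}\label{eq:cp}
\mu\bigl\{x:\zeta^{t_i}_{A_n}(\omega,x)=k_i,\ 1\le i\le l\bigr\}\longrightarrow\operatorname{Prob}\bigl(Z^\alpha_{t_i}=k_i,\ 1\le i\le l\bigr)
\end{equation}
in $\PP$-probability. If $\sum_n\mu(A_n)^\beta<\infty$ for some $\beta$, then the convergence holds for $\PP$-almost every $\omega$.
\end{theorem}

\begin{proof}
Assume first that the sum is finite. By Corollary~\ref{cor:memory}, Lemma~\ref{lem:short} and Proposition~\ref{prop:annealed}(b), we have $\bar F_{A_n,\Phi}\to F^\alpha_\Phi$. By Proposition~\ref{prop:conc}(b) and the Borel--Cantelli lemma, almost surely $F_{A_n,\Phi}(\omega)\to F^\alpha_\Phi$ for all step functions with rational $t_i$ and $z_i$. By~\eqref{eq:lip},
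$$
\limsup_n|F_{A_n,\Phi}-F_{A_n,\Phi'}|\le\int_0^\infty|\Phi-\Phi'|\,dt,
$$
so the convergence extends to all step functions. Convergence of the joint generating functions implies~\eqref{eq:cp}.

In general, every subsequence has a further subsequence along which the sum is finite. This gives convergence in probability.
\end{proof}

The spectral gap cannot be dispensed with here. Along the sets of Lemma~\ref{lem:nogap}, $\zeta^t_{A_k}$ tends to zero in probability for every $t$.

We now turn to balls. Let $X$ be a closed Riemannian manifold of dimension $d$ with normalised volume $\mu$, and let the $f_a$ be $C^1$ diffeomorphisms. Call $y\in X$ \emph{periodic} if $\PP(f^j_\omega y=y)>0$ for some $j\ge1$. Let $\lambda_y$ be normalised Lebesgue measure on the unit ball of $T_yX$, and put
\begin{gather*}
R^y(\omega,v)=\#\{j\ge1:\ f^j_\omega y=y\ \text{ and }\ |D_yf^j_\omega v|<1\},\\
\alpha_k(y)=(\PP\times\lambda_y)(R^y=k-1).
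\end{gather*}

\begin{theorem}\label{thm:every}
Let $\{f_a\}$ be volume preserving $C^1$ diffeomorphisms with a spectral gap, and assume {\rm(i)}. Then each $\alpha(y)$ is a non-increasing probability vector, and there is a set $\Omega_0$ with $\PP(\Omega_0)=1$ that has the following property. For every $\omega\in\Omega_0$, every $y\in X$, all $t_1,\dots,t_l>0$ and all integers $k_1,\dots,k_l\ge0$,
$$
\lim_{r\to0}\mu\bigl\{x:\zeta^{t_i}_{B(y,r)}(\omega,x)=k_i,\ 1\le i\le l\bigr\}=\operatorname{Prob}\bigl(Z^{\alpha(y)}_{t_i}=k_i,\ 1\le i\le l\bigr).
$$
The limit is the standard Poisson process if $y$ is not periodic. If $y$ is periodic, the extremal index satisfies $0<\alpha_1(y)<1$.
\end{theorem}

\begin{proof}
We first identify the annealed limit. Fix $y$ and write $x=\exp_y(rv)$. If $x$ is distributed according to normalised volume on $B(y,r)$, then the law of $v$ tends to $\lambda_y$ in total variation as $r\to0$. Fix also $\omega$ and $j$. If $f^j_\omega y\ne y$, then $x_j\notin B(y,r)$ for small $r$. If $f^j_\omega y=y$, then
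$$
r^{-1}\operatorname{dist}(x_j,y)\longrightarrow|D_yf^j_\omega v|,
$$
and the limit differs from $1$ for $\lambda_y$-almost every $v$. By dominated convergence, the law of $R_L$ under $\nu_{B(y,r)}$ tends to the law of the count $R^y$ restricted to $j\le L$. So the balls $B(y,r_n)$ form a regular sequence whenever $r_n\to0$, and the limits~\eqref{eq:alpha} equal $\alpha_k(y)$. As in the proof of Theorem~\ref{thm:cp}, $\alpha(y)$ is a non-increasing probability vector and
\begin{equation}\label{eq:ballmean}
\bar F_{B(y,r),\Phi}\longrightarrow F^{\alpha(y)}_\Phi\qquad\text{for every $y$ and $\Phi$.}
\end{equation}

Next we fix a step function $\Phi$ and show that, almost surely,
\begin{equation}\label{eq:unif}
\lim_{r\to0}\ \sup_{y\in X}\bigl|F_{B(y,r),\Phi}(\omega)-\bar F_{B(y,r),\Phi}\bigr|=0 .
\end{equation}
Let $Y_n$ be an $n^{-2}$-dense subset of $X$ with $O(n^{2d})$ points. The balls $B(y',1/n)$, $y'\in Y_n$, have measure comparable to $n^{-d}$. By Proposition~\ref{prop:conc}(b) with $\beta=4$, the probability that $|F-\bar F|>\varepsilon$ for one of them is $O(n^{-2d})$, which is summable. So almost surely $F-\bar F\to0$ uniformly over these balls.

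Given $A=B(y,r)$ with $1/(n+1)<r\le1/n$, choose $y'\in Y_n$ within distance $n^{-2}$ of $y$, and put $A'=B(y',1/n)$. Then $A\triangle A'$ lies in the annulus about $y'$ with radii $1/n\pm2n^{-2}$, whose measure is $O(n^{-d-1})$. The weights $\Phi(j\mu(A))$ and $\Phi(j\mu(A'))$ differ for at most
$$
\sum_i\bigl(t_i\,|\mu(A)^{-1}-\mu(A')^{-1}|+1\bigr)=O(n^{d-1})
$$
values of $j$. By~\eqref{eq:lip}, $|F_{A,\Phi}-F_{A',\Phi}|=O(1/n)$ uniformly in $\omega$ and $y$. This proves~\eqref{eq:unif}.

Let $\Omega_0$ be the set on which~\eqref{eq:unif} holds for all step functions with rational data. For $\omega\in\Omega_0$ and any $y$, we combine~\eqref{eq:ballmean} with~\eqref{eq:unif} and conclude as in Theorem~\ref{thm:cp}.

If $y$ is not periodic, then $R^y=0$ almost surely and $\alpha_1(y)=1$. If $\PP(f^j_\omega y=y)>0$, then $R^y\ge1$ with positive probability, because $|D_yf^j_\omega v|<1$ for all $v$ near the origin. Hence $\alpha_1(y)<1$. Finally, $\alpha_1(y)>0$ because $\alpha(y)$ is a non-increasing probability vector.
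\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Group actions}

Let a countable group $\Gamma$ act ergodically on $(X,\mu)$, and let $\kappa$ be a measure on $\Gamma$ whose support generates $\Gamma$. Then strong ergodicity and spectral gap have their usual meaning for the action, and do not depend on $\kappa$.

An action of an amenable group is never strongly ergodic~\cite{Sc}. So for such groups, as for a single map, some rare sequence violates the exponential law under every normalisation. By~\cite{CW,Sc}, $\Gamma$ has Kazhdan's property (T) if and only if all its ergodic actions are strongly ergodic. Theorem~\ref{thm:char} therefore shows that $\Gamma$ has property (T) if and only if the quenched law (c) holds for all its ergodic actions on non-atomic spaces. There are strongly ergodic actions without a spectral gap~\cite{Sc}. For these the exponential law always holds, but for some targets only on a time scale much longer than Kac's.

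\subsection{Random rotations}

Finitely many rotations with algebraic entries that generate a dense subgroup of $SO(3)$ act on the sphere $S^2$ with a spectral gap~\cite{BG,BdS}. Theorem~\ref{thm:every} applies, although every $f^j_\omega$ is an isometry and there is no decay of correlations along any fibre.

If the rotations are chosen independently, $R^y$ is the number of returns to $y$ of a random walk on the orbit of $y$. It is geometrically distributed, so the limit is P\'olya--Aeppli with
$$
\vartheta(y)=\PP(f^j_\omega y=y\text{ for some }j\ge1).
$$
For instance, let $k$ rotations generate a free group, and choose uniformly among them and their inverses. Then $\vartheta(y)=1/(2k-1)$ at each point with trivial stabiliser, that is, at all but countably many points.

\subsection{Diffeomorphisms expanding on average}

Let $\kappa$ be compactly supported on the volume preserving $C^\infty$ diffeomorphisms of a closed manifold. It is \emph{coexpanding on average} if, for some $N$, the mean logarithmic growth of unit covectors under $N$ independent maps has a positive lower bound. DeWitt and Dolgopyat~\cite{DD} proved that if both $\kappa$ and the law of the inverse maps have this property, then $P$ has essential spectral radius less than one on $L^2$. Together with ergodicity, this gives a spectral gap. They also proved the gap for all small volume preserving perturbations of a tuple of toral automorphisms that generates a Zariski dense subgroup of $SL_d(\mathbb R)$. Further cases are given in~\cite{DDZ}.

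For all these non-uniformly hyperbolic systems, Theorem~\ref{thm:every} gives the quenched limit at every point, for independent and for Gibbs driving.

\subsection{The standard map with random coupling}

On $X=(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $(x,y)$, let
$$
f_K(x,y)=(x+y+K\sin x,\ y+K\sin x),\qquad K\in I=\mathbb R .
$$
Random versions of this map have been studied with additive noise and large coupling~\cite{BXY}, and with random phases~\cite{LiS}. Here the coupling is arbitrary, and it may take just two values which are as close as we like.

The proof below is a high frequency form of Furstenberg's argument on invariant projective measures. Related arguments appear in~\cite{FS,DD}, and twist maps are used in a similar way in~\cite{CD}.

\begin{proposition}\label{prop:standard}
If the support of $\kappa$ contains two points $K,K'$ with $0<|K'-K|<\pi/2$, then the family $\{f_K\}$ has a spectral gap.
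\end{proposition}

\begin{proof}
Put $\epsilon=K'-K$ and $L(x,y)=(x+y,y)$. The group generated by $f_K$ and $f_{K'}$ contains the two shears
$$
g=f_K^{-1}f_{K'}:(x,y)\mapsto(x,y+\epsilon\sin x),\qquad g'=f_{K'}f_K^{-1}=LgL^{-1}.
$$
A $g$-invariant function depends only on $x$, and a $g'$-invariant function depends only on $x-y$. A function or measure that is invariant under $\kappa$-almost every map is, by continuity, invariant under every map in the support of $\kappa$. So (ii) holds.

Suppose that there is no spectral gap. Then there are real functions $\phi_n$ of mean zero and norm one with $\langle\phi_n-P\phi_n,\phi_n\rangle\to0$. Along a subsequence, $\|\phi_n\circ f_a-\phi_n\|_2\to0$ for $\kappa$-almost every $a$. By ergodicity, $\phi_n\to0$ weakly. By the theorem of G\'erard and Tartar~\cite{Ge,Ta}, there is a probability measure $m$ on the cosphere bundle $S^*X$ such that, along a further subsequence,
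$$
\langle B\phi_n,\phi_n\rangle\longrightarrow\int\sigma_B\,dm
$$
for every classical pseudodifferential operator $B$ of order zero, where $\sigma_B$ is its principal symbol. Conjugating $B$ by a diffeomorphism transports $\sigma_B$ by the induced map of $S^*X$. Therefore $m$ is invariant under the maps induced by $f_K$ and $f_{K'}$.

The shear $g$ fixes the coordinate $x$ and sends a covector $(\xi_1,\xi_2)$ to $(\xi_1-\epsilon\,\xi_2\cos x,\ \xi_2)$. Where $\xi_2\cos x\ne0$, the ratio $\xi_1/\xi_2$ tends to infinity under iteration. By Poincar\'e recurrence, $\xi_2\cos x=0$ on the support of $m$. In the same way, $g'$ gives $(\xi_1+\xi_2)\cos(x-y)=0$ there. Let $W$ be the projection of the support of $m$ to $X$. It is non-empty, invariant under $f_K$ and $f_{K'}$, and contained in $\{\cos x\,\cos(x-y)=0\}$.

Take $(x,y)\in W$. Its two images have first coordinates $x'$ and $x'+\epsilon\sin x$, and for both images the difference of the coordinates is $x$. Suppose that $\cos x\ne0$. Then both $x'$ and $x'+\epsilon\sin x$ are zeros of the cosine, so $\epsilon\sin x\in\pi\mathbb Z$, and hence $\sin x=0$. This shows that $x\in\frac\pi2\mathbb Z$ everywhere on $W$, and that $W$ contains a point with $\cos x=0$. The first coordinates of the two images of such a point lie in $\frac\pi2\mathbb Z$ and differ by $\pm\epsilon$. This contradicts $0<|\epsilon|<\pi/2$.
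\end{proof}

Thus Theorems~\ref{thm:char}, \ref{thm:cp} and~\ref{thm:every} apply. When $\kappa$ has no atoms the periodic points can be listed, and the conclusion is as follows.

\begin{corollary}
Let the coupling constants satisfy {\rm(i)}, with $\kappa$ non-atomic. Then for almost every sequence of coupling constants, the visits to shrinking balls are asymptotically Poisson at every point of the torus except the four points of $\{0,\pi\}^2$. At those four points they are compound Poisson, with extremal index strictly between $0$ and $1$.
\end{corollary}

\begin{proof}
The support of $\kappa$ has no isolated points, so Proposition~\ref{prop:standard} applies. All the maps $f_K$ permute $\{0,\pi\}^2$ in the same way, so these four points are periodic.

Conversely, let $(x_j,y_j)$ be the random orbit of a fixed initial point. Suppose that $(x_n,y_n)$ takes a given value $(x',y')$ with positive probability. On this event $x_{n-1}=x'-y'$. If $\sin(x'-y')\ne0$, then the earlier couplings leave only countably many possible values for $\omega_{n-1}$, and the event is null. Hence $\sin x_{n-1}=0$, and $(x_{n-1},y_{n-1})=(x'-y',y')$ on the event. By induction, $\sin x_j=0$ for all $j<n$. If $(x',y')$ is the initial point, it follows that $x'=x_0$ and $y'=x_0-x_{n-1}$ both lie in $\{0,\pi\}$. Now apply Theorem~\ref{thm:every}.
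\end{proof}

\end{document}
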